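\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ks}{\kappa_\star}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{Resonance-induced nonlinear bound states:\\ the sharp decay rate, a converse, and the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turner and Weinstein proved that, for a compactly supported potential $V$, nonlinear bound states of the focusing 1D cubic NLS/GP equation bifurcate from the simple, non-zero, imaginary poles and zeros of the reflection coefficients of $H_V=-\partial_x^2+V$. We extend this to every potential with $\int e^{2\gamma|x|}|V|\,dx<\infty$ for some $\gamma>\kappa_\star$, where $-\kappa_\star^2$ is the bifurcation energy, and we show that this rate is sharp. We prove the converse: in this range of energies, bifurcation and loss of compactness occur only at such poles and zeros. Every pole or zero of odd order generates a global branch, while one of even order may generate nothing. Finally, bifurcation from $E=0$ occurs if and only if $H_V$ has a threshold resonance, with no symmetry or non-degeneracy assumption. Outside explicit degenerate cases, we determine the exact number of branches at the threshold: it is one, two or three.
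\end{abstract}
\maketitle

\section{Introduction}

This article concerns standing waves of the focusing nonlinear Schr\"odinger / Gross--Pitaevskii equation (NLS/GP)
\[
i\partial_t\Psi=H_V\Psi-|\Psi|^2\Psi,\qquad H_V=-\partial_x^2+V(x),\qquad x\in\R,
\]
where $V\in L^1(\R)$ is real-valued. We ask at which energies families of standing waves are born, and how these energies can be read from the scattering data of $H_V$.

\subsection{Nonlinear bound states}
A \emph{nonlinear bound state} of energy $E=-\kappa^2$, $\kappa>0$, is a real, non-zero $\psi\in H^1(\R)$ with
\begin{equation}\label{eq:nls}
-\psi''+V\psi-\psi^3=-\kappa^2\psi .
\end{equation}
It gives the solution $\Psi=e^{-iEt}\psi$. When counting states we identify $\psi$ with $-\psi$. We write
\[
\mathcal N[\psi]=\int_\R\psi^2\,dx,\qquad \eps[\psi]=\psi(0)^2+\psi'(0)^2 .
\]
For $V=0$ the states are the translates of the soliton $\mathcal S(x;E)=\sqrt2\,\kappa\sech(\kappa x)$, which has $\mathcal N=4\kappa$.

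We call $E_\star\le0$ a \emph{bifurcation energy} if there are nonlinear bound states $(E_n,\psi_n)$ with $E_n\to E_\star$ and $\eps[\psi_n]\to0$. Equivalently, $\psi_n\to0$ locally uniformly. The mass $\mathcal N[\psi_n]$ need not tend to zero, since solitons may escape to infinity.

\subsection{Bifurcation from resonances}
Rose and Weinstein \cite{RW} showed that eigenvalues of $H_V$ are bifurcation energies. Turner and Weinstein \cite[Theorem 4.1]{TW1} discovered that, for compactly supported $V$, the same is true of simple, non-zero, imaginary scattering resonances and transmission resonances. The new branches carry two solitons or one soliton, respectively, far from the potential. For even $V$ they also obtained one even or odd branch from a threshold resonance \cite[Section 4]{TW1}. Their stability analysis \cite{TW2} again assumes compact support. In \cite[Section 6, items (2) and (4)]{TW1} they ask whether compact support can be removed, whether there is a sharp decay rate, and how to explain the multiple branches seen numerically at the threshold.

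We answer these questions. Set
\[
\gamma_V=\sup\Big\{\gamma\ge0:\ \int_\R e^{2\gamma|x|}|V(x)|\,dx<\infty\Big\}\in[0,\infty].
\]
The reflection coefficients $r_\pm=s_\pm/w$ are quotients of functions analytic in the strip $|\Im k|<\gamma_V$; see Section \ref{sec:scat}.

{\it For $0<\ks<\gamma_V$, the energy $-\ks^2$ can be a bifurcation energy only if $w$ or $s_-$ vanishes at one of the points $\pm i\ks$. Every such zero of odd order generates a global branch (Theorem \ref{thm:main}). If $\gamma_V>0$, then $0$ is a bifurcation energy if and only if $w(0)=0$ (Theorem \ref{thm:zero}). The equivalence between resonances and bifurcation fails for $\ks>\gamma_V$, for $\ks=\gamma_V$, and for zeros of even order (Section \ref{sec:sharp}).}

The proof in \cite{TW1} attaches exact solitons outside the support of $V$. We keep its idea of matching, but replace the solitons by nonlinear Jost solutions, which we estimate uniformly in the position of the soliton. This reduces \eqref{eq:nls} to two equations on a compact square, whose four corners are the four linear scattering problems.

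Several ingredients have precedents. Holmes and Stuart \cite{HS} studied homoclinic orbits of planar flows that are autonomous outside a bounded interval. Comparing the tail of a potential with the square of a soliton tail is familiar from variational theory \cite{BL}. Kirr and Natarajan \cite{KN} analyzed drift to infinity as an obstruction to the compactness of ground state branches, and excluded it under conditions on $V$. Forcing invariant curves to intersect by area preservation goes back to Poincar\'e; see \cite{MM}. One of our limiting problems at the threshold is the dipole problem solved by Adami, Noja and Visciglia \cite[Proposition 8.8]{ANV}.

\subsection{An illustrative example}\label{sec:ex}
Let $V=-\nu(\nu+1)\sech^2x$ with $0<\nu<\frac12$, so that $\gamma_V=1$. The scattering data are classical (see \cite[\S\S23, 25]{LL}):
\[
w(k)=-\frac{2\,\Gamma(1-ik)^2}{\Gamma(-ik-\nu)\,\Gamma(1+\nu-ik)},\qquad s_\pm(k)=-\frac{2k\sin\pi\nu}{\sinh\pi k}.
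\]
There is one eigenvalue, $-\nu^2$. There are infinitely many simple anti-bound states, at $k=-i(n-\nu)$ and $k=-i(n+\nu)$ for $n\ge1$. Only $k=-i(1-\nu)$ lies in the strip. Theorems \ref{thm:main} and \ref{thm:zero} and Proposition \ref{prop:nogo} show that the bifurcation energies are exactly
\[
-\nu^2\quad(\text{where }\mathcal N\to0)\qquad\text{and}\qquad-(1-\nu)^2\quad(\text{where }\mathcal N\to8(1-\nu)).
\]
In particular, the anti-bound state $k=-i(1+\nu)$, whose mode is $\cosh^{1+\nu}x$, generates nothing.

Now rescale and let $\nu\downarrow0$. For any $0<\gamma<\ks$, we obtain a potential of size $\mathcal O(e^{-2\gamma|x|})$ with a simple anti-bound state at $-i\ks$ and no bifurcation at $-\ks^2$.

\subsection{Outline of the article}
Section \ref{sec:scat} fixes the scattering notation, and Section \ref{sec:jost} constructs the nonlinear Jost solutions. Section \ref{sec:main} states and proves the main theorem. Section \ref{sec:zero} treats the threshold. Section \ref{sec:sharp} shows that the hypotheses are sharp, and Section \ref{sec:disc} lists what remains open.

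\section{Scattering theory in a strip}\label{sec:scat}

Assume $\gamma_V>0$, and write $W[f,g]=fg'-f'g$. The Jost solutions $f_\pm(x,k)\sim e^{\pm ikx}$, $x\to\pm\infty$, of $H_Vf=k^2f$ are given by Volterra series and are analytic for $\Im k>-\gamma_V$; see \cite{DT,New}. As in \cite{TW1}, put
\[
w(k)=W[f_-(\cdot,k),f_+(\cdot,k)],\qquad s_\pm(k)=W[f_+(\cdot,\mp k),f_-(\cdot,\pm k)] .
\]
Then $s_+(k)=s_-(-k)$. The transmission and reflection coefficients are $t=2ik/w$ and $r_\pm=s_\pm/w$.

We only need imaginary $k$. For $0\le\kappa<\gamma_V$ set
\[
f_\rR^\pm(x,\kappa)=f_+(x,\mp i\kappa),\qquad f_\rL^\pm(x,\kappa)=f_-(x,\mp i\kappa).
\]
If $2\kappa<\mu<2\gamma_V$, then $f_\rR^\pm$ is the unique solution of $H_Vf=-\kappa^2f$ with
\begin{equation}\label{eq:char}
f=e^{\pm\kappa|x|}\big(1+\mathcal O(e^{-\mu|x|})\big)\qquad\text{as }x\to+\infty .
\end{equation}
The same condition at $-\infty$ characterizes $f_\rL^\pm$. Uniqueness holds because the difference of two such solutions is $o(e^{-\kappa|x|})$.

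For $\sigma=(\sigma_\rL,\sigma_\rR)\in\{-,+\}^2$, define the real-analytic function
\[
D_\sigma(\kappa)=W\big[f_\rL^{\sigma_\rL},f_\rR^{\sigma_\rR}\big].
\]
Explicitly,
\[
D_{--}=w(i\kappa),\qquad D_{++}=w(-i\kappa),\qquad D_{+-}=-s_-(i\kappa),\qquad D_{-+}=-s_+(i\kappa).
\]
The positive zeros of $D_{--}$ are the \emph{bound state poles}, and those of $D_{++}$ are the imaginary \emph{scattering resonances}, or anti-bound states. The positive zeros of $D_{+-}$ and $D_{-+}$ are the imaginary \emph{transmission resonances}. A \emph{threshold resonance} means $w(0)=0$.

\section{Nonlinear Jost solutions}\label{sec:jost}

Solutions of $u''=(V+\kappa^2)u-cu^3$ with $c\ge0$ exist on all of $\R$. Indeed, $\mathcal E=u'^2+u^2+cu^4/2$ satisfies
\begin{equation}\label{eq:global}
|\mathcal E'|\le(|V|+\kappa^2+1)\,\mathcal E .
\end{equation}

\begin{lem}\label{lem:Phi}
Let $V\in L^1$, $\kappa>0$ and $a\in\R$. Equation \eqref{eq:nls} has a unique solution $\Phi(x;\kappa,a)$ with $e^{\kappa x}\Phi\to a$ as $x\to+\infty$. Every solution in $H^1(0,\infty)$ is of this form. The Cauchy data of $\Phi$ at any point are odd in $a$, real-analytic in $(\kappa,a)$, and continuous in $(\kappa,a,V)$ for the $L^1$ norm on $V$.
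\end{lem}

\begin{proof}
The function $v=e^{\kappa x}\Phi$ must solve
\[
v(x)=a+\int_x^\infty\frac{1-e^{-2\kappa(y-x)}}{2\kappa}\big(Vv-e^{-2\kappa y}v^3\big)\,dy .
\]
For $X$ large, the right side is a contraction on a ball of $L^\infty(X,\infty)$. This is uniform for complex $(\kappa,a)$ and for $V\in L^1$ near given values. The fixed point extends to $\R$ by \eqref{eq:global}, and it has the stated dependence on the parameters.

A solution $\psi\in H^1(0,\infty)$ solves a linear equation with the integrable potential $V-\psi^2$. That equation has a basis of solutions asymptotic to $e^{\pm\kappa x}$, so $e^{\kappa x}\psi$ has a finite limit.
\end{proof}

We label the solutions with $a>0$ by the soliton to which they are asymptotic. For $\theta\in\R$ put
\[
S(x)=\sqrt2\,\kappa\sech(\kappa x-\theta),\qquad
q(x)=\frac{\cosh\theta}{\cosh(\kappa x-\theta)}=\frac1{\cosh\kappa x-\tanh\theta\,\sinh\kappa x}.
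\]
Define $u(x;\kappa,\theta)$ by
\[
\Phi\big(x;\kappa,2\sqrt2\,\kappa e^\theta\big)=\sqrt2\,\kappa\sech\theta\;u(x;\kappa,\theta)\quad(\kappa>0),\qquad u(x;0,\theta)=f_+(x,0).
\]
Then
\begin{equation}\label{eq:u}
u''=(V+\kappa^2)u-2\kappa^2\sech^2\!\theta\;u^3,
\end{equation}
and $q$ solves \eqref{eq:u} with $V=0$.

The next result is the key estimate. It shows that $u$ passes from the decaying to the growing Jost solution as $\theta$ runs from $-\infty$ to $+\infty$. Below, $\partial^\alpha$ denotes a derivative in $(\kappa,\theta)$.

\begin{prop}\label{prop:key}
Let $\kappa_1>0$, $0<\beta\le1$ and $2(1+\beta)\kappa_1<\mu<2\gamma_V$. There is $X>0$ such that the following hold uniformly for $0\le\kappa\le\kappa_1$ and $\theta\in\R$.
\begin{enumerate}
\item[(a)] On $[X,\infty)$ we have $u=q(1+g)$, with $|g|\le\frac12$ and $|g|+|g'|\le Ce^{-\mu x}$. Moreover $g$ is smooth in $(\kappa,\theta)$, and $|\partial^\alpha g|+|\partial^\alpha g'|\le C_{\alpha,\mu'}e^{-\mu'x}$ for all $\alpha$ and all $\mu'<\mu$.
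\item[(b)] For each compact interval $I$, the map $(\kappa,\theta)\mapsto u\in C^1(I)$ is smooth and each of its derivatives is bounded. For $\pm\theta\ge0$,
\[
\|\partial_\theta u\|_{C^1(I)}+\|u-f_\rR^\pm(\cdot,\kappa)\|_{C^1(I)}\le Ce^{-2\beta|\theta|}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We first replace $V$ by $V\mathbf 1_{x<n}$, and take the solution $q(1+g)$ of \eqref{eq:u} that equals $q$ for $x\ge n$. It is smooth in $(\kappa,\theta)$. All constants below are independent of $n$.

\emph{Step 1: an integral equation.} We have $(q^2g')'=q^2N$, where
\[
N=V(1+g)-S^2p(g),\qquad p(g)=2g+3g^2+g^3 .
\]
Hence
\begin{equation}\label{eq:volt}
g(x)=\int_x^\infty K(x,y)N(y)\,dy,\qquad g'(x)=-\int_x^\infty J(x,y)N(y)\,dy,
\end{equation}
with
\[
J(x,y)=\frac{\cosh^2(\kappa x-\theta)}{\cosh^2(\kappa y-\theta)},\qquad K(x,y)=\int_x^yJ(r,y)\,dr .
\]
For $0\le x\le y$ we have $J\le e^{2\kappa(y-x)}$. Differentiating $\log J$ and $S^2$ gives
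\begin{equation}\label{eq:kern}
|\partial^\alpha J|+|\partial^\alpha K|\le C(1+y)^{|\alpha|}(1+y-x)e^{2\kappa_1(y-x)},\qquad|\partial^\alpha S^2(y)|\le C(1+y)^{|\alpha|}.
\end{equation}
Also $\int S^2\le4\kappa_1$.

If $\mu'>2\kappa_1$, then $K\le Ce^{\mu'(y-x)}$. So Gronwall's inequality, applied to $e^{\mu'x}|h|$, gives the following. On any half-line $[x_0,\infty)$ with $x_0\ge0$, and for continuous $h$ vanishing at large $x$,
\begin{equation}\label{eq:gron}
|h(x)|\le Me^{-\mu'x}+\int_x^\infty K\,(|V|+6S^2)\,|h|\,dy\quad\Longrightarrow\quad|h(x)|\le C_{\mu'}Me^{-\mu'x}.
\end{equation}

\emph{Step 2: the bound on $g$.} For $|g|\le\frac12$ we have $|p'(g)|\le6$ and $|p(g)|\le6|g|$. Also $\int_x^\infty K|V|\,dy\le Ce^{-\mu x}$. By \eqref{eq:gron}, $|g|\le C_0e^{-\mu x}$ on any half-line in $[0,\infty)$ on which $|g|\le\frac12$. Choose $X>0$ with $C_0e^{-\mu X}<\frac12$. By continuity, starting from $x=n$, the bound holds on all of $[X,\infty)$. The bound on $g'$ follows from \eqref{eq:volt}.

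\emph{Step 3: derivatives.} We use induction on $|\alpha|$. Apply $\partial^\alpha$ to the first equation in \eqref{eq:volt}. The terms containing $\partial^\alpha g$ are
\[
\int_x^\infty K\,\big(V-S^2p'(g)\big)\,\partial^\alpha g\,dy .
\]
Every other term contains a factor $V$ or a factor $\partial^{\alpha'}g$ with $|\alpha'|<|\alpha|$. Let $2\kappa_1<\mu'<\mu''<\mu$. By \eqref{eq:kern} and the induction hypothesis, these other terms are bounded by
\[
C\int_x^\infty(1+y)^{|\alpha|+1}e^{2\kappa_1(y-x)}\big(|V|+e^{-\mu''y}\big)\,dy\le Ce^{-\mu'x}.
\]
Now \eqref{eq:gron} bounds $\partial^\alpha g$, and the second equation in \eqref{eq:volt} bounds $\partial^\alpha g'$.

\emph{Step 4: decay in $\theta$.} For $0\le x\le y$,
\[
\partial_\theta\log J=2\big(\tanh(\kappa y-\theta)-\tanh(\kappa x-\theta)\big)\ge0 .
\]
This is at most $4\min(1,e^{2\kappa y-2\theta})$ if $\theta\ge0$, and at most $4e^{2\theta}$ if $\theta\le0$. Also $|\partial_\theta S^2(y)|\le16\kappa^2e^{-2|\kappa y-\theta|}$. So both quantities are at most $Ce^{-2\beta|\theta|}e^{2\beta\kappa_1y}$.

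Apply $\partial_\theta$ to \eqref{eq:volt}. The terms without $\partial_\theta g$ are bounded by
\[
Ce^{-2\beta|\theta|}\int_x^\infty(1+y-x)e^{2\kappa_1(y-x)}e^{2\beta\kappa_1y}\big(|V|+e^{-\mu y}\big)\,dy\le Ce^{-2\beta|\theta|}e^{-\mu'x},
\]
where now $\mu'=\mu-2\beta\kappa_1>2\kappa_1$. By \eqref{eq:gron}, $|\partial_\theta g|+|\partial_\theta g'|\le Ce^{-2\beta|\theta|}$ on $[X,\infty)$.

\emph{Step 5: conclusion.} Let $n\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of the pairs $(g,g')$ converges locally uniformly, together with all derivatives in $(\kappa,\theta)$. The limit obeys the same bounds, and $q(1+g)$ solves \eqref{eq:u} on $[X,\infty)$. It equals $u$, by Lemma \ref{lem:Phi} if $\kappa>0$ and by \eqref{eq:char} if $\kappa=0$. This proves (a).

The Cauchy data of $q$ at $X$, and the coefficients of \eqref{eq:u}, are smooth functions of $(\kappa,\tanh\theta)\in[0,\kappa_1]\times[-1,1]$. So the bounds on derivatives in (b) follow from Steps 2--4, \eqref{eq:global}, and smooth dependence on Cauchy data. Integrating in $\theta$ shows that $u$ converges as $\theta\to\pm\infty$, at the stated rate. Since $q\to e^{\pm\kappa x}$ and $\sech\theta\to0$, the limit solves the linear equation and satisfies \eqref{eq:char}. Hence it is $f_\rR^\pm$.
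\end{proof}

\section{Nonlinear bound states from bound states and resonances of $H_V$}\label{sec:main}

\subsection{The matching problem}
Write $u_\rR=u$. Let $u_\rL(x;\kappa,\theta)$ be the corresponding function for the potential $V(-\,\cdot)$, evaluated at $-x$. For $j\in\{\rL,\rR\}$ set $u_j(\cdot;\kappa,\pm\infty)=f_j^\pm(\cdot,\kappa)$.

Boldface denotes Cauchy data at the origin, so $\bu_j=(u_j(0),u_j'(0))$. By Proposition \ref{prop:key}, $\bu_j$ is continuous and non-zero on $[0,\gamma_V)\times[-\infty,\infty]$.

Let $0<\kappa<\gamma_V$. By Lemma \ref{lem:Phi}, a nonlinear bound state has the form
\[
\psi=\pm\sqrt2\,\kappa\sech\theta_\rL\;u_\rL(\cdot;\kappa,\theta_\rL)=\pm\sqrt2\,\kappa\sech\theta_\rR\;u_\rR(\cdot;\kappa,\theta_\rR),
\]
with independent signs. So the states are in one-to-one correspondence with the solutions $(\theta_\rL,\theta_\rR)\in\R^2$ of
\begin{equation}\label{eq:match}
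\mathcal W:=\det(\bu_\rL,\bu_\rR)=0,\qquad\sech\theta_\rL\,|\bu_\rL|=\sech\theta_\rR\,|\bu_\rR| .
\end{equation}
The two tails of $\psi$ are asymptotic to solitons centered at $x_\rL=-\theta_\rL/\kappa$ and $x_\rR=\theta_\rR/\kappa$. Moreover
\begin{equation}\label{eq:eps}
\eps[\psi]=2\kappa^2\sech^2\!\theta_j\;|\bu_j(\kappa,\theta_j)|^2,\qquad j=\rL,\rR .
\end{equation}

Let $\mathcal Z$ be the set of all solutions $(\kappa,\theta_\rL,\theta_\rR)$ of \eqref{eq:match} in $(0,\gamma_V)\times[-\infty,\infty]^2$. It is a closed subset. If one $\theta_j$ is infinite at a point of $\mathcal Z$, the second equation forces the other to be infinite too. Then $\theta_j=\sigma_j\infty$, and the first equation reads $D_\sigma(\kappa)=0$. We call such a point a \emph{linear point} and denote it by $(\kappa,\sigma)$.

Thus $\mathcal Z$ consists of the nonlinear bound states together with the zeros of the four functions $D_\sigma$.

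\begin{thm}[Bifurcation at the sharp decay rate]\label{thm:main}
Let $V\in L^1(\R)$ be real and let $0<\ks<\gamma_V$.
\begin{enumerate}
\item \emph{(Necessity.)} Any sequence of nonlinear bound states with $E_n\to-\ks^2$ has a subsequence that converges either in $H^1$ to a nonlinear bound state, or in $\mathcal Z$ to a linear point $(\ks,\sigma)$. In particular, if $-\ks^2$ is a bifurcation energy, then $D_\sigma(\ks)=0$ for some $\sigma$.

\item \emph{(Sufficiency.)} Let $\ks$ be a zero of $D_\sigma$ of finite order $m$. There is a neighborhood $\mathcal U$ of $(\ks,\sigma)$ in $\mathcal Z$ with the following property. For every small $\eps>0$, it contains at most $m$ states with $\eps[\psi]=\eps$, and at least one if $m$ is odd. If $m=1$, these states form a real-analytic curve $\eps\mapsto(\kappa,\theta_\rL,\theta_\rR)$.

\item \emph{(Asymptotics.)} Let $U_\star=c_\rL f_\rL^{\sigma_\rL}=c_\rR f_\rR^{\sigma_\rR}$ be the mode at $\ks$, normalized by $\eps[U_\star]=1$. Let $0<\beta\le1$ and $(1+\beta)\ks<\gamma_V$. As $\eps\to0$, the states in $\mathcal U$ satisfy, for a suitable choice of sign,
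\begin{gather*}
E=-\ks^2+\mathcal O(\eps^{\beta/m}),\qquad\psi=\sqrt\eps\,\big(U_\star+\mathcal O(\eps^{\beta/m})\big)\ \text{ in }C^1_{\rm loc},\\
\frac{\theta_j}{\kappa}=\frac{\sigma_j}{\ks}\log\frac{2\sqrt2\,\ks}{|c_j|\sqrt\eps}+o(1),\qquad
\Big\|\psi-\sum_{j:\,\sigma_j=+}\sgn(c_j)\,\mathcal S(\cdot-x_j;E)\Big\|_{H^1}=\mathcal O(\sqrt\eps).
\end{gather*}
Hence $\mathcal N[\psi]$ tends to $0$ at a bound state pole, to $4\ks$ at a transmission resonance, and to $8\ks$ at a scattering resonance.

\item \emph{(Global continuation.)} Let $m$ be odd, and let $\mathcal C$ be the connected component of $(\ks,\sigma)$ in $\mathcal Z$. Every state in $\mathcal C$ has as many zeros as $U_\star$. Moreover, $\mathcal C$ contains a second linear point, or $\inf_{\mathcal C}\kappa=0$, or $\sup_{\mathcal C}\kappa=\gamma_V$.
\end{enumerate}
\end{thm}

For compactly supported $V$ we have $\gamma_V=\infty$. Parts 2 and 3 with $m=\beta=1$ then give the branches of \cite[Theorem 4.1]{TW1}, with a different normalization of $\eps$.

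\subsection{Proof of part 1}
Pass to a subsequence along which $\theta_{\rL,n}$ and $\theta_{\rR,n}$ converge in $[-\infty,\infty]$. The limit lies in $\mathcal Z$.

Suppose it is not a linear point. Then, after adjusting signs and passing to a further subsequence, $\psi_n$ converges in $C^1_{\rm loc}$ to a nonlinear bound state. By Proposition \ref{prop:key}(a), $\psi_n$ and $\psi_n'$ decay exponentially, uniformly in $n$. So the convergence holds in $H^1$. In this case $\eps[\psi_n]\not\to0$, which gives the last assertion.

\subsection{Proof of part 2}
Fix $\beta$ as in part 3. Choose $\kappa_1>\ks$ and $\mu$ as in Proposition \ref{prop:key}. Let $I\subset(0,\kappa_1)$ be a compact interval, with $\ks$ in its interior, on which $D_\sigma^{(m)}\neq0$. Then $|D_\sigma(\kappa)|\ge c|\kappa-\ks|^m$ on $I$.

We first solve \eqref{eq:eps} for $\theta_j$. It is equivalent to
\begin{equation}\label{eq:log}
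\log\cosh\theta_j-\log|\bu_j(\kappa,\theta_j)|=\log(\sqrt2\,\kappa)-\tfrac12\log\eps .
\end{equation}
By Proposition \ref{prop:key}(b), there is $\Theta$ such that, for $\kappa\in I$ and $\sigma_j\theta_j\ge\Theta$, the $\theta_j$-derivative of the left side has sign $\sigma_j$ and modulus at least $\frac12$. So for small $\eps$, equation \eqref{eq:log} has exactly one solution $\theta_j(\kappa,\eps)$ in this range.

This solution is real-analytic, by Lemma \ref{lem:Phi}, and $e^{-2|\theta_j|}$ is comparable to $\eps$. Implicit differentiation shows that each $\kappa$-derivative of $\theta_j$ of positive order is bounded uniformly in $\eps$.

Let $\mathcal U=\mathcal Z\cap\{\kappa\in I,\ \sigma_\rL\theta_\rL\ge\Theta,\ \sigma_\rR\theta_\rR\ge\Theta\}$. The states in $\mathcal U$ with $\eps[\psi]=\eps$ correspond to the zeros in $I$ of
\[
F(\kappa,\eps)=\mathcal W\big(\kappa,\theta_\rL(\kappa,\eps),\theta_\rR(\kappa,\eps)\big).
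\]
By Proposition \ref{prop:key}(b), $F(\cdot,\eps)$ is bounded in $C^{m+1}(I)$, and
\begin{equation}\label{eq:F}
|F(\kappa,\eps)-D_\sigma(\kappa)|\le C\eps^\beta .
\end{equation}
Hence $F(\cdot,\eps)\to D_\sigma$ in $C^m(I)$. For small $\eps$, therefore, $\partial_\kappa^mF\ne0$ on $I$, and Rolle's theorem allows at most $m$ zeros. If $m$ is odd, $F$ has opposite signs at the two ends of $I$, so it has a zero. If $m=1$ the zero is simple, and it is analytic in $\eps$ by the implicit function theorem.

\subsection{Proof of part 3}
At a zero of $F$, \eqref{eq:F} gives $|\kappa-\ks|^m\le C\eps^\beta$. By Proposition \ref{prop:key}(b),
\[
u_j=U_\star/c_j+\mathcal O(\eps^{\beta/m})\quad\text{in }C^1_{\rm loc}.
\]
Since $\psi=\pm\sqrt\eps\,u_j/|\bu_j|$, the expansion of $\psi$ follows. The formula for $\theta_j/\kappa$ follows from \eqref{eq:log}, because $(\kappa-\ks)\log\eps\to0$.

For $x\ge X$ we have $\psi=\sgn(c_\rR)\,S\,(1+g)$, where $S=\mathcal S(\cdot-x_\rR;E)$. On all of $\R$,
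\[
|S|+|S'|\le C\sqrt\eps\,e^{\sigma_\rR\kappa x}.
\]
As $\mu>\kappa$, the term $Sg$ is $\mathcal O(\sqrt\eps)$ in $H^1(X,\infty)$. If $\sigma_\rR=-$, the same is true of $S$. If $\sigma_\rR=+$, then $S$ is $\mathcal O(\sqrt\eps)$ in $H^1(-\infty,X)$. The left side is treated in the same way, and $\psi=\mathcal O(\sqrt\eps)$ in $C^1[-X,X]$. This proves the $H^1$ estimate.

\subsection{Proof of part 4}
At each point of $\mathcal Z$, the functions $u_\rL$ and $u_\rR$ are proportional, and their zeros are simple. By Proposition \ref{prop:key}, locally uniformly on $\mathcal Z$, they have no zeros in $|x|\ge X$ and they vary continuously in $C^1[-X,X]$. So the number of zeros is locally constant on $\mathcal Z$.

We use the finite-dimensional form of Rabinowitz's theorem (\cite{Rab}; see \cite[Section II.3]{Kie}). Let $\mathcal G$ be a continuous map from an open set $\mathcal D\subset\R\times\R^2$ to $\R^2$. Suppose that $\mathcal G(\kappa,\phi)=M(\kappa)\phi+o(|\phi|)$ locally uniformly in $\kappa$, with $M$ continuous. Suppose also that $\det M$ changes sign at an isolated zero $\ks$, with $(\ks,0)\in\mathcal D$. Consider the closure in $\mathcal D$ of the set of zeros of $\mathcal G$ with $\phi\neq0$. Then this closure contains $(\ks,0)$, and the component of that point is either non-compact or contains some $(\kappa',0)$ with $\kappa'\ne\ks$.

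Take $\mathcal D=(0,\gamma_V)\times(-\pi,\pi)^2$. Define $\theta_j\in[-\infty,\infty]$ by $\tanh\theta_j=\sigma_j\cos\phi_j$, so that $\sech\theta_j=|\sin\phi_j|$. Set
\[
\mathcal G(\kappa,\phi)=\sin\phi_\rR\;\bu_\rR(\kappa,\theta_\rR)-\sin\phi_\rL\;\bu_\rL(\kappa,\theta_\rL).
\]
Then $M(\kappa)\phi=\phi_\rR\bff_\rR^{\sigma_\rR}-\phi_\rL\bff_\rL^{\sigma_\rL}$, so $\det M=-D_\sigma$, which changes sign at $\ks$.

The zeros of $\mathcal G$ with $\phi\ne0$ are nonlinear bound states. So the continuous map $(\kappa,\phi)\mapsto(\kappa,\theta_\rL,\theta_\rR)$ sends the component given by the theorem into $\mathcal C$. A point $(\kappa',0)$ is sent to a second linear point.

If the component is not compact, it contains a sequence along which $\kappa\to0$, or $\kappa\to\gamma_V$, or $\kappa$ converges in $(0,\gamma_V)$ and some $|\phi_j|\to\pi$. In the last case $\theta_j\to-\sigma_j\infty$. Since $\mathcal C$ is closed, it then contains a linear point of a type different from $\sigma$. This completes the proof of Theorem \ref{thm:main}. \qed

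\begin{rem}
In parts 2 and 3, exponential decay is needed only at the ends where the mode grows. If $\sigma_\rR=-$, put $a=2\sqrt2\,\kappa e^\theta$. Then $u=(1+e^{2\theta})\Phi/a$ is analytic in $(\kappa,e^{2\theta})$ near $(\ks,0)$, and $|\Phi|+|\Phi'|\le C|a|e^{-\kappa x}$ for $x\ge0$. These facts come from Lemma \ref{lem:Phi} and its proof, which need only $V\in L^1$. They replace Proposition \ref{prop:key} on that side.
\end{rem}

\section{The case of a threshold resonance}\label{sec:zero}

For $V=0$, the matching problem \eqref{eq:match} has a whole line of solutions at every energy. A similar degeneracy can occur at a threshold resonance. So we first prove an existence theorem that needs no transversality. Its hypothesis says that the transmission probability $t(k)t(-k)$, continued to $k=i\kappa$, is positive and finite.

\begin{thm}\label{thm:area}
If $0<\kappa<\gamma_V$ and $w(i\kappa)\,w(-i\kappa)<0$, then there is a nonlinear bound state of energy $-\kappa^2$.
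\end{thm}

\begin{proof}
Consider the curves
\[
\Lambda_j=\{0\}\cup\big\{\sqrt2\,\kappa\sech\theta\;\bu_j(\kappa,\theta):\theta\in\R\big\}\subset\R^2,\qquad j=\rL,\rR .
\]
Different values of $a$ in Lemma \ref{lem:Phi} give different Cauchy data. Together with Proposition \ref{prop:key}(b), this shows that $\Lambda_j$ is a rectifiable Jordan curve with $\Lambda_j\cap(-\Lambda_j)=\{0\}$. Let $\Omega_j$ be its interior. We must show that $\Lambda_\rL$ meets $\Lambda_\rR$ or $-\Lambda_\rR$ away from $0$.

\emph{Step 1: the enclosed areas are equal.} For $\Phi=\sqrt2\,\kappa\sech\theta\,u_\rR$, put
\[
\mathcal A(\theta)=\int_0^\infty\Big(\tfrac12\Phi'^2+\tfrac12(V+\kappa^2)\Phi^2-\tfrac14\Phi^4\Big)dx .
\]
Integration by parts gives $\mathcal A'(\theta)=-\Phi'(0)\,\partial_\theta\Phi(0)$. By Green's theorem, the area of $\Omega_\rR$ is $|\mathcal A(+\infty)-\mathcal A(-\infty)|$.

As in the proof of Theorem \ref{thm:main}(3), $\|\Phi-S\|_{H^1(0,\infty)}\to0$ as $\theta\to\pm\infty$. Hence $\mathcal A(-\infty)=0$, and $\mathcal A(+\infty)$ is the action of the free soliton, $\frac14\int_\R\mathcal S^4=\frac43\kappa^3$. The same computation applies to $\Omega_\rL$.

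\emph{Step 2: a topological fact.} Two Jordan curves that enclose equal areas and have exactly one common point have disjoint interiors. Indeed, apart from the common point, each curve lies wholly inside or wholly outside the other. If one were inside the other, it would enclose a smaller area. So each lies outside the other, and the interiors are disjoint.

In particular $\Omega_j\cap(-\Omega_j)=\emptyset$.

\emph{Step 3: the shape of $\Omega_j$ near $0$.} The two ends of $\Lambda_j$ reach $0$ tangentially to the rays through $\bff_j^-$ and $\bff_j^+$. These vectors are linearly independent. By Proposition \ref{prop:key}(b), the distance to $0$ is strictly monotone along each end.

So $\Lambda_j$ cuts a small disc about $0$ into two curvilinear sectors, exactly one of which lies in $\Omega_j$. The sector of opening greater than $\pi$ meets its own negative, so Step 2 excludes it. Therefore, for any $a,b>0$, we have $r(a\bff_j^-+b\bff_j^+)\in\Omega_j$ for all small $r>0$.

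\emph{Step 4: the sectors overlap.} Write
\[
\bff_\rL^-=a_1\bff_\rR^-+a_2\bff_\rR^+,\qquad\bff_\rL^+=a_3\bff_\rR^-+a_4\bff_\rR^+ .
\]
Since $W[f_\rR^-,f_\rR^+]=2\kappa=-W[f_\rL^-,f_\rL^+]$, we have
\[
a_1a_4=a_2a_3-1,\qquad w(i\kappa)=-2\kappa a_2,\qquad w(-i\kappa)=2\kappa a_3 .
\]
The hypothesis says that $a_2a_3>0$.

We claim that $(a_1z+a_3)(a_2z+a_4)>0$ for some $z>0$. Changing all four signs if necessary, assume $a_2,a_3>0$. If $a_1>0$, take $z$ large. If $a_4>0$, take $z$ small. Otherwise both factors are positive for $|a_4|/a_2<z<a_3/|a_1|$, where the right endpoint is $+\infty$ if $a_1=0$. This interval is non-empty because $a_1a_4<a_2a_3$.

By Step 3, small positive multiples of $z\bff_\rL^-+\bff_\rL^+$ lie in $\Omega_\rL$, and also in $\Omega_\rR$ or $-\Omega_\rR$. By Steps 1 and 2, the two corresponding curves have a common point other than $0$.
\end{proof}

Suppose now that $w(0)=0$. Put $U=f_+(\cdot,0)$ and define $\tau\neq0$ by $f_-(\cdot,0)=\tau U$. Thus $U(+\infty)=1$ and $U(-\infty)=1/\tau$. Let $h$ be the solution of $H_Vh=0$ with $h=x+o(1)$ at $+\infty$, so that $W[U,h]=1$.

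If $\tau^2=1$, define $\ell$ by $h=\tau(x-\ell)+o(1)$ at $-\infty$, and set
\[
I_2=\int_\R(U^2-1)\,dx,\qquad I_4=\int_\R(U^4-1)\,dx,\qquad A=I_2-\ell,\qquad B=I_4-\ell,
\]
\[
P(\xi)=\xi\,\big(A-2B(1-\xi^2)\big).
\]
We write $\xi_j=\tanh\theta_j$.

\begin{thm}[Bifurcation from the threshold]\label{thm:zero}
Let $\gamma_V>0$.
\begin{enumerate}
\item If $w(0)\neq0$, there are no nonlinear bound states with small $\kappa$.
\item If $w(0)=0$, then $0$ is a bifurcation energy. More precisely, let $\kappa_0$ be the first zero of $w(i\kappa)w(-i\kappa)$ in $(0,\gamma_V)$, or $\gamma_V$ if there is none. Then $\kappa_0>0$, and there is a nonlinear bound state for every $\kappa\in(0,\kappa_0)$. As $\kappa\to0$, all states satisfy $\mathcal N=2\kappa(2+\xi_\rL+\xi_\rR)+\mathcal O(\kappa^2)$.
\item If $w(0)=0$ and $\tau^2\ne1$, there are exactly two states for each small $\kappa$. They form two smooth branches, with
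\[
\xi_\rR\to\pm(1+\tau^2+\tau^4)^{-1/2},\qquad\xi_\rL+\tau^2\xi_\rR\to0,\qquad\frac{\mathcal N}{\kappa}\to4\pm\frac{2(1-\tau^2)}{\sqrt{1+\tau^2+\tau^4}} .
\]
\item If $w(0)=0$ and $\tau^2=1$, all states with small $\kappa$ satisfy $\xi_\rL+\xi_\rR=\mathcal O(\kappa)$ and $P(\xi_\rR)=\mathcal O(\kappa)$. Each simple zero of $P$ in $(-1,1)$ is the limit of $\xi_\rR$ along exactly one smooth branch. Suppose that $A(A-2B)\ne0$. Then for each small $\kappa$ there are exactly three states if $B\ne0$ and $0<A/(2B)<1$, and exactly one otherwise.
\end{enumerate}
\end{thm}

\subsection{Proof of parts 1 and 2}
By Proposition \ref{prop:key}(b), $\mathcal W=w(0)+\mathcal O(\kappa)$ uniformly in $(\theta_\rL,\theta_\rR)$. This proves part 1.

Let $w(0)=0$. We expand $u_j$ at $\kappa=0$, using Proposition \ref{prop:key} and
\[
q=1+\kappa\xi x+\kappa^2\big(\xi^2-\tfrac12\big)x^2+\dots,\qquad\xi=\tanh\theta .
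\]
In $C^1_{\rm loc}$, uniformly in $\theta_j$, we obtain
\begin{equation}\label{eq:exp}
u_\rR=U+\kappa\xi_\rR h+\kappa^2v_\rR+\mathcal O(\kappa^3),\qquad u_\rL=\tau U+\kappa\xi_\rL\tilde h+\kappa^2v_\rL+\mathcal O(\kappa^3).
\end{equation}
Here $\tilde h$ is the zero-energy solution with $\tilde h=-x+o(1)$ at $-\infty$. The function $v_\rR$ satisfies
\begin{equation}\label{eq:v}
v_\rR''=Vv_\rR+U-2(1-\xi_\rR^2)U^3,
\end{equation}
and $v_\rR-(\xi_\rR^2-\frac12)x^2$ decays exponentially at $+\infty$, together with its derivative. The function $v_\rL$ has the mirror-image properties, with $\tau U$ in place of $U$.

Since $W[U,h]=1$ and $W[\tilde h,\tau U]=1$, we get
\begin{equation}\label{eq:W1}
\mathcal W=\kappa\,\big(\tau\xi_\rR+\tau^{-1}\xi_\rL\big)+\mathcal O(\kappa^2).
\end{equation}
Letting $\xi_\rL=\xi_\rR\to\mp1$ gives $w(\pm i\kappa)=\mp(\tau+\tau^{-1})\kappa+\mathcal O(\kappa^2)$. Hence $\kappa_0>0$, and $w(i\kappa)w(-i\kappa)<0$ on $(0,\kappa_0)$. Theorem \ref{thm:area} provides the states, and \eqref{eq:eps} gives $\eps[\psi]=\mathcal O(\kappa^2)$.

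Finally, by Proposition \ref{prop:key},
\[
\int_0^\infty\psi^2\,dx=\int_0^\infty S^2\,dx+\mathcal O(\kappa^2)=2\kappa(1+\xi_\rR)+\mathcal O(\kappa^2),
\]
and similarly on the left.

\subsection{Proof of part 3}
For small $\kappa$, define $\lambda=W[u_\rL,h](0)/W[u_\rR,h](0)=\tau+\mathcal O(\kappa)$. If $\mathcal W=0$, then $\bu_\rL=\lambda\bu_\rR$. So \eqref{eq:match} is equivalent to
\begin{equation}\label{eq:sys}
\kappa^{-1}\mathcal W=0,\qquad1-\xi_\rR^2-\lambda^2(1-\xi_\rL^2)=0 .
\end{equation}
The left sides are smooth up to $\kappa=0$ for $(\xi_\rL,\xi_\rR)\in(-1,1)^2$. They converge uniformly on the whole square as $\kappa\to0$. By \eqref{eq:W1}, the limiting system is
\[
\xi_\rL=-\tau^2\xi_\rR,\qquad(1-\tau^2)\big(1-(1+\tau^2+\tau^4)\,\xi_\rR^2\big)=0 .
\]
(This is the dipole problem of \cite{ANV}.) For $\tau^2\ne1$ it has exactly two solutions in the closed square. Both are interior and non-degenerate. The implicit function theorem gives two branches, and uniform convergence excludes any other solution.

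\subsection{Proof of part 4}
Now $\tau^2=1$. Then $\tilde h=-\tau(h+\ell U)$, so $W[\tilde h,h]=-\tau\ell$.

By \eqref{eq:v}, $W[U,v_\rR]'=U^2-2(1-\xi_\rR^2)U^4$. Also $W[U,v_\rR]=(2\xi_\rR^2-1)x+o(1)$ at $+\infty$. Integrating, and arguing in the same way on the left, we find
\begin{align*}
W[U,v_\rR](0)&=-\int_0^\infty\big(U^2-1-2(1-\xi_\rR^2)(U^4-1)\big)\,dx,\\
W[v_\rL,\tau U](0)&=-\int_{-\infty}^0\big(U^2-1-2(1-\xi_\rL^2)(U^4-1)\big)\,dx .
\end{align*}
From \eqref{eq:exp},
\begin{align*}
\tau\kappa^{-1}\mathcal W&=\xi_\rL+\xi_\rR+\kappa\big(W[U,v_\rR](0)+W[v_\rL,\tau U](0)-\ell\,\xi_\rL\xi_\rR\big)+\mathcal O(\kappa^2),\\
\lambda&=\tau(1-\kappa\ell\,\xi_\rL)+\mathcal O(\kappa^2).
\end{align*}
Write $\xi=\xi_\rR$. The first equation in \eqref{eq:sys} gives $\xi_\rL=-\xi+\mathcal O(\kappa)$, and then
\[
\xi_\rL+\xi=\kappa\big(I_2-2(1-\xi^2)I_4-\ell\xi^2\big)+\mathcal O(\kappa^2).
\]
The left side of the second equation in \eqref{eq:sys} becomes
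\[
(\xi_\rL-\xi)(\xi_\rL+\xi)-2\kappa\ell\,\xi(1-\xi^2)+\mathcal O(\kappa^2)=-2\kappa\big(P(\xi)+\mathcal O(\kappa)\big).
\]
All errors are uniform on the square. So every solution has $P(\xi)=\mathcal O(\kappa)$.

Near a zero of $P$ in $(-1,1)$, we solve the first equation for $\xi_\rL$ as a smooth function of $(\kappa,\xi)$, and divide the second by $\kappa$. If the zero is simple, the implicit function theorem gives a unique branch. If $A(A-2B)\neq0$, then all zeros of $P$ in $[-1,1]$ are interior and simple, and their number is as stated. This completes the proof of Theorem \ref{thm:zero}. \qed

\begin{rem}
For the square well $V=-\frac{\pi^2}4\mathbf 1_{[-1,1]}$, we have $U=\sin\frac{\pi x}2$ and $h=\sin\frac{\pi x}2-\frac2\pi\cos\frac{\pi x}2$ on $[-1,1]$. So $\tau=-1$, $\ell=-2$, $I_2=-1$ and $I_4=-\frac54$, which gives $A=1$ and $B=\frac34$. There are exactly three branches, with $\xi_\rR\to0$ and $\xi_\rR\to\pm1/\sqrt3$. These are the three branches observed numerically in \cite[Section 5.4]{TW1}.
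\end{rem}

\section{Sharpness of the hypotheses}\label{sec:sharp}

\subsection{Slower decay}
If $V$ has a monotone tail, then a soliton can escape on that side, in the manner of Theorem \ref{thm:main}, only if the tail is integrable against $e^{2\ks|x|}$.

\begin{prop}\label{prop:nogo}
Let $\ks>0$. Suppose that $V\in L^1(\R)$ is monotone on $[X,\infty)$ and that $\int_X^\infty e^{2\ks x}|V|\,dx=\infty$. Let $\psi_n$ be nonlinear bound states with $E_n\to-\ks^2$ and $\eps_n=\eps[\psi_n]\to0$. Then every limit point of $\psi_n/\sqrt{\eps_n}$ in $C^1_{\rm loc}$ decays at $+\infty$.

If the same hypothesis holds at $-\infty$, then $-\ks^2$ can be a bifurcation energy only if it is an eigenvalue of $H_V$.
\end{prop}

\begin{proof}
A subsequence of $\psi_n/\sqrt{\eps_n}$ converges in $C^1_{\rm loc}$ to a solution $U\neq0$ of $H_VU=-\ks^2U$. We may take $V$ right-continuous on $[X,\infty)$.

The function $\mathfrak E_n=\psi_n'^2+E_n\psi_n^2+\frac12\psi_n^4$ vanishes at $+\infty$ and satisfies $\mathfrak E_n'=V(\psi_n^2)'$. Integration by parts gives
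\[
\int_{(X,\infty)}\psi_n^2\,dV=\mathfrak E_n(X)-V(X)\psi_n(X)^2=\mathcal O(\eps_n).
\]
The measure $dV$ has one sign. So Fatou's lemma gives $\int_{(X,\infty)}U^2\,|dV|<\infty$.

If $U$ did not decay, then $U\sim ce^{\ks x}$ with $c\neq0$. Since $|V(x)|=\int_{(x,\infty)}|dV|$, Fubini's theorem would give
\[
\int_X^\infty e^{2\ks x}|V|\,dx\le\frac1{2\ks}\int_{(X,\infty)}e^{2\ks x}\,|dV|<\infty,
\]
a contradiction. If $U$ decays at both ends, it is an eigenfunction.
\end{proof}

By the example in Section \ref{sec:ex}, part 2 of Theorem \ref{thm:main} is therefore false under any smaller exponential rate, even when the scattering data continue meromorphically and the resonance is simple.

\subsection{The endpoint}
If $\int e^{2\ks|x|}|V|\,dx<\infty$, the Volterra series still converge at $\ks$, so the numbers $D_\sigma(\ks)$ are defined. Part 1 of Theorem \ref{thm:main} can nevertheless fail. By scaling we take $\ks=1$.

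\begin{prop}
There is a smooth even $V\ge0$ with $\|V\|_*:=\int e^{2|x|}V\,dx<\infty$ such that $D_\sigma(1)\ne0$ for all four $\sigma$, but $-1$ is a bifurcation energy.
\end{prop}

\begin{proof}
Let $V\ge0$ be even and non-zero, and put $\rho_V(\kappa)=\partial_xf_\rR^+(0,\kappa)$. If $\|V\|_*\le\delta$ with $\delta$ small, the Volterra series show that $\bff_j^\pm(1)$ is within $\mathcal O(\delta)$ of its value for $V=0$. Fix $\delta$ so that this implies $D_{--}(1)\ne0$, $D_{++}(1)\neq0$ and $\rho_V(1)>0$. Integrating $W[f_\rL^-,e^x]'$ over $\R$ gives
\[
D_{+-}(1)=D_{-+}(1)=-\int_\R Ve^xf_\rL^-\,dx<0 .
\]
So none of the four numbers vanishes.

If $V$ also has compact support, let $Y\ge\cosh\kappa x$ be the even solution of $H_VY=-\kappa^2Y$ with $Y(0)=1$. Integrating $W[Y,e^{\kappa x}]'$ over $(0,\infty)$ gives
\begin{equation}\label{eq:rho}
\rho_V(\kappa)=\kappa-\int_0^\infty Ve^{\kappa x}Y\,dx\le\kappa-\frac12\int_0^\infty Ve^{2\kappa x}\,dx .
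\end{equation}

We construct $V=\sum_{n\ge1}b_n$ inductively, with even $0\le b_n\in C_c^\infty$ and $\sum\|b_n\|_*\le\delta$. By placing the support of $b_n$ far out, we can make $\|b_n\|_*$ as small as we like while
\[
\int_0^\infty e^{2(1+1/n)x}\,b_n\,dx>4 .
\]
For $V_n=b_1+\dots+b_n$, \eqref{eq:rho} gives $\rho_{V_n}(1)>0>\rho_{V_n}(1+1/n)$.

Apply Proposition \ref{prop:key} to $V_n$. There is a large $\theta_n$ such that the solution $\Phi(\cdot;\kappa,2\sqrt2\,\kappa e^{\theta_n})$ has two properties:
\begin{itemize}
\item $\Phi'(0)$ has opposite signs at $\kappa=1$ and $\kappa=1+1/n$;
\item $\eps[\Phi]<1/n$ for all $\kappa\in[1,1+1/n]$.
\end{itemize}
By Lemma \ref{lem:Phi}, both persist under small $L^1$ perturbations of $V_n$. We choose all later bumps so small that both hold for $V$.

Then $\Phi'(0)=0$ for some $\kappa_n\in(1,1+1/n)$. Since $V$ is even, this $\Phi$ is even. It is a nonlinear bound state of energy $-\kappa_n^2$ with $\eps[\Phi]<1/n$.
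\end{proof}

\subsection{Zeros of even order}
The parity assumption cannot be dropped, even for compactly supported potentials.

\begin{prop}
There is an even $V\in C_c^\infty(\R)$ such that $w$ has a double zero at $k=-i$, but $-1$ is not a bifurcation energy.
\end{prop}

\begin{proof}
Let $b=9/10$. Let $U>0$ be smooth and even, with $U=e^{|x|-b}$ for $|x|\ge b$. Put $V=U''/U-1$ and $M(x)=\int_0^xU^2$. We choose $U$ so that
\begin{equation}\label{eq:three}
M(b)=\frac12,\qquad\int_0^b\frac{M^2}{U^2}\,dx>\frac18,\qquad\int_0^bU^4\,dx>\frac14 .
\end{equation}
This is possible. For the constant $U^2=5/9$ on $[0,b]$, the three quantities are $1/2$, $27/200$ and $5/18$. We interpolate to $e^{x-b}$ in a short interval to the left of $b$, keeping $\frac12\le U\le1$. We then adjust the constant slightly to restore $M(b)=\frac12$.

Let $v$ solve $v''=(V+z)v-\eta v^3$ with $v(0)=U(0)$ and $v'(0)=0$. For $(z,\eta)$ near $(1,0)$, define the analytic function
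\[
G(z,\eta)=\frac{v'(b)}{v(b)}-\sqrt{z-\tfrac12\eta\,v(b)^2}.
\]
The quotient $\varrho=v'/v$ solves $\varrho'=V+z-\eta v^2-\varrho^2$ with $\varrho(0)=0$. Differentiating at $(z,\eta)=(1,0)$, where $v=U$, gives
\[
(U^2\varrho_z)'=U^2,\qquad(U^2\varrho_{zz})'=-2U^2\varrho_z^2,\qquad(U^2\varrho_\eta)'=-U^4 .
\]
By \eqref{eq:three}, at $(1,0)$ we have $G=0$ and
\[
G_z=M(b)-\tfrac12=0,\qquad G_{zz}=\tfrac14-2\int_0^b\frac{M^2}{U^2}\,dx<0,\qquad G_\eta=\tfrac14-\int_0^bU^4\,dx<0 .
\]
Hence $G<0$ near $(1,0)$ whenever $\eta>0$.

Since $V$ is even, $w(-i\kappa)=2f_\rR^+(0)\,\partial_xf_\rR^+(0)$. Near $\kappa=1$ this is a non-vanishing multiple of $G(\kappa^2,0)$. So $w$ has a double zero at $-i$.

At $\kappa=1$, both $f_\rL^+$ and $f_\rR^+$ are multiples of $U$. The solutions $f_\rL^-$ and $f_\rR^-$ are multiples of $U\int_{-\infty}^xU^{-2}$ and $U\int_x^\infty U^{-2}$. So $D_{++}$ is the only $D_\sigma$ that vanishes at $1$.

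Suppose that $-1$ is a bifurcation energy. By Theorem \ref{thm:main}(1), there are states $\psi$ converging in $\mathcal Z$ to the linear point with $\kappa=1$ and $\sigma=(+,+)$. Since $V$ is even, uniqueness in \eqref{eq:log} gives $\theta_\rL=\theta_\rR$. So $\psi$ is even or odd, and by Theorem \ref{thm:main}(3) it is even.

Thus $\psi=\pm\sqrt\eta\,v$ with $z=\kappa^2$ and a small $\eta>0$. For $x\ge b$, $|\psi|$ is a soliton, and it is increasing at $b$. This means $G(z,\eta)=0$, a contradiction.
\end{proof}

\section{Discussion and future directions}\label{sec:disc}

For energies $-\gamma_V^2<E\le0$, every bifurcation comes from a zero of $w$ or $s_\pm$ on the imaginary axis. Every non-zero imaginary zero of odd order produces a bifurcation, and so does every threshold resonance. The following questions are not settled here.

\begin{enumerate}
\item \textbf{Degenerate cases.} We give no general criterion for bifurcation at a zero of even order, or when $s_\pm\equiv0$. At a threshold resonance with $\tau^2=1$ and $A(A-2B)=0$, we prove that states exist but do not count them.
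\item \textbf{The edge of the strip.} At $\ks=\gamma_V$, bifurcation can occur without a resonance. It remains to decide when a zero lying exactly on this edge forces bifurcation.
\item \textbf{Stability.} The criteria of \cite{TW2} involve $\int U_\star^4$ over the support of $V$. When $\ks<\gamma_V<2\ks$, the integral $\int VU_\star^4$ may diverge, so we expect the tail of $V$ to affect stability at leading order.
\end{enumerate}

\end{document}
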